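# Completeness and exact convergence criteria for the modal typing system λA

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves a converse to the soundness theorem of Nakano's modal typing system λA, and replaces his sufficient conditions for convergence by necessary and sufficient ones. A judgment is valid in the realizability semantics exactly when it is derivable up to β-conversion and arbitrarily late assumptions. For normal forms, subtyping and type equality, the original rules are already complete. For each specification, either every realizer reduces to a well-typed term, or the realizers form a $\Pi^0_2$-complete set. Whether a specification forces normalization is PSPACE-complete. Whether it forces a Böhm tree without $\bot$ is EXPTIME-complete.

## 1. Introduction

Nakano's typing system λA [13], which develops [12], admits recursive types, including negative ones, provided that recursion passes through a modality $\bullet$. Its central theorem is soundness for a realizability interpretation over Kripke frames [13, Theorem 7.3]. Three convergence results follow [13, Theorems 8.14, 8.34 and 8.37].

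- A term whose type is not equal to $\top$ has a head normal form.
- If $\top$ occurs neither positively in the type nor negatively in the context, the term is *maximal*: its Böhm tree contains no $\bot$.
- If $\bullet$ occurs in neither the type nor the context, the term is normalizable.

The first result is sharp, since every term has type $\top$. We make the other two exact, and we determine how far soundness can be reversed.

Call a judgment *valid* if it satisfies the conclusion of the soundness theorem in every model. Call a pair $\Gamma\vdash A$ a *specification*. A term $M$ is an *inhabitant* of it if $\Gamma\vdash M:A$ is derivable, and a *realizer* if that judgment is valid.

### Realizers without derivations

Curry's combinator $\mathbf Y$ has type $(\bullet X\to X)\to X$. Modify it so that it runs a given program on input $i$ before its $i$-th unfolding. The result is a realizer exactly when the program is total. Hence no effective system derives exactly the valid judgments. The following theorem says what holds instead.

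**Theorem A.**

1. *$\Gamma\vdash M:A$ is valid if and only if, for every $n$, there are closed terms $N_1,\dots,N_k$ and a derivable judgment*
$$\Gamma\vdash P:\bullet^nB_1\to\cdots\to\bullet^nB_k\to A\qquad\text{with}\qquad M=_\beta PN_1\cdots N_k .$$
2. *λA is complete for β-normal terms. Its subtyping and type equality are complete for semantic inclusion and equality.*
3. *For each specification, either every realizer β-reduces to an inhabitant, or the set of realizers is $\Pi^0_2$-complete. Deciding which alternative holds is PSPACE-complete.*

For simple types, adding β-conversion gives completeness, by Hindley [9] and Barendregt, Coppo and Dezani-Ciancaglini [3]. For unguarded recursive types interpreted in domains, the closest results are those of Coppo [7] and Cardone and Coppo [4]. Coppo obtains a complete system with an effective subsystem that is complete for normal forms. Those types do not imply convergence.

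Our term model uses Hindley's infinite context and Tait's method [17]. Our treatment of subtyping uses elimination of unknowns as in Amadio and Cardelli [1]. The Kripke completeness theorems of [13, Section 10] and of Clouston and Goré [6] concern provability of formulae, with terms erased.

### Specifications that imply convergence

Consider
$$x:X,\quad h:\top\to\bullet\bullet X\ \vdash\ X .$$
Neither Nakano's maximality criterion nor his normalization criterion applies. Yet every inhabitant is convertible to $x$, because $h$ delivers its result too late. If we add $g:\bullet X\to X$, then $g(g(h\,\Omega))$ becomes a non-maximal inhabitant. An exact criterion must therefore track when each assumption can be used.

**Theorem B.** *Each property below holds for the inhabitants of a specification if and only if it holds for its realizers. Each is characterized by finite certificates (Theorem 6.5), and has the stated complexity.*

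| Property | Complexity |
|---|---|
| There is at least one | PSPACE-complete |
| All are normalizable | PSPACE-complete |
| All are maximal | EXPTIME-complete |

Nakano proved the first property decidable for inhabitants [13, Corollary 10.18]. Severi [14] gives sufficient conditions for trees without $\bot$ in a subsystem without subtyping. For simple types, Statman [16] proved inhabitation PSPACE-complete, and finiteness properties of the set of inhabitants are studied in [8, 10].

Our certificates are circular proofs in the spirit of Shamkanov's for provability logic [15]. The exponential upper bound borrows the acceleration idea of Karp and Miller [11].

### The plan of the paper

Section 2 recalls λA. Section 3 characterizes validity by a tree of head reductions. Sections 4 and 5 prove completeness for subtyping and for typing. Section 6 gives the exact convergence criteria and the dichotomy. Section 7 determines their complexity.

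## 2. Type expressions and their semantics

We recall the definitions of [13]. Types are given by
$$A::=X\mid A\to A\mid\bullet A\mid\mu X.A ,$$
and $\top$ abbreviates $\mu X.\bullet X$. A *$\top$-variant* is an expression whose rightmost variable is bound, with a $\bullet$ on the path from the binder to that variable. In $\mu X.A$, each free occurrence of $X$ in $A$ must lie under a $\bullet$ or within a $\top$-variant. We then say that $A$ is *proper* in $X$.

The equality $\simeq$ is the least equivalence compatible with $\bullet$ and $\to$ such that
$$A\to\top\simeq\top,\qquad \bullet(A\to B)\simeq\bullet A\to\bullet B,\qquad \mu X.A\simeq A[\mu X.A/X],$$
and such that $A\simeq C[A/X]$ implies $A\simeq\mu X.C$ when $C$ is proper in $X$.

A subtyping judgment has the form $\gamma\vdash A\preceq B$. Here $\gamma$ is a finite set of assumptions $X\preceq Y$ in which no variable occurs twice. The axioms are the assumptions, $A\preceq\top$, $A\preceq\bullet A$, and $A\preceq B$ for $A\simeq B$. The rules are transitivity, monotonicity of $\bullet$, the usual rule for $\to$, and the Amber rule
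$$\frac{\gamma,\,X\preceq Y\vdash A\preceq B}{\gamma\vdash\mu X.A\preceq\mu Y.B}\qquad(X\text{ not free in }\gamma,B;\ \ Y\text{ not free in }\gamma,A).$$

The typing rules are those of simple type assignment, together with subsumption, the axiom $\Gamma\vdash M:\top$, and the rule that infers $\Gamma\vdash M:A$ from $\bullet\Gamma\vdash M:\bullet A$.

A *λA-frame* is a nonempty set with a conversely well-founded relation $\rhd$ that is *locally linear*. This means that if $p\rhd q$, there is $r$ with $p\rhd^*r\rhd q$ such that $r\rhd s$ implies $q\rhd^*s$. An example is $(\mathbb N,>)$.

A *model* consists of a λA-frame, a syntactical λ-algebra $\mathcal V$, and sets $\eta(X)_p\subseteq\mathcal V$. These sets must be *hereditary*: $p\rhd q$ implies $\eta(X)_p\subseteq\eta(X)_q$. The interpretation sends $\top$-variants to $\mathcal V$, respects unfolding, and satisfies
$$\begin{aligned}
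\mathcal I(X)_p&=\eta(X)_p,\\
\mathcal I(\bullet A)_p&=\{u\mid u\in\mathcal I(A)_q\text{ whenever }p\rhd q\},\\
\mathcal I(A\to B)_p&=\{u\mid uv\in\mathcal I(B)_q\text{ whenever }p\rhd^*q\text{ and }v\in\mathcal I(A)_q\}.
\end{aligned}$$
A judgment $\Gamma\vdash M:A$ *holds at* $p$ if $[\![M]\!]_\rho\in\mathcal I(A)_p$ whenever $\rho(x)\in\mathcal I(\Gamma(x))_p$ for all declared $x$. It is *valid* if it holds at every world of every model. The *term algebra* consists of the β-classes $[M]$ of open terms.

We use the following results, numbered as in [13].

**Proposition 2.1 (Nakano).**

1. *$A\simeq\top$ exactly when $A$ is a $\top$-variant. Each of $\bullet A\simeq\top$ and $B\to A\simeq\top$ is equivalent to $A\simeq\top$* (4.14, 4.15).
2. *$\simeq$ respects substitution. The type $\bullet^mX$ is equal to no arrow type and to no other $\bullet^lY$. If $A\to B\simeq C\to D\not\simeq\top$, then $A\simeq C$ and $B\simeq D$* (4.4, 4.24, 4.29).
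3. *Types have a rank $\operatorname{rk}(A)\in\mathbb N$. For types other than $\top$-variants, it decreases when an outermost $\mu$ is unfolded and when an arrow is replaced by either side* (2.8, 2.13).
4. *$\mathcal I(A)$ is hereditary, and $\mathcal I$ respects $\simeq$ and $\preceq$. The transitive closure of a λA-frame is a λA-frame with the same interpretation* (3.10, 3.11, 4.8, 5.4).
5. *Subtyping admits weakening. From $\gamma,X\preceq Y\vdash A\preceq B$ and $\gamma\vdash C\preceq D$ one obtains $\gamma\vdash A[C/X,D/Y]\preceq B[C/X,D/Y]$* (5.5).
6. *Typing admits weakening and deletion of unused declarations. The judgment $\vdash\mathbf Y:(\bullet A\to A)\to A$ is derivable. Derivable judgments are valid* (7.2, 6.4, 7.3).

**Lemma 2.2.** *Every type $C\not\simeq\top$ has a computable decomposition*
$$C\simeq\bullet^{a_1}C_1\to\cdots\to\bullet^{a_r}C_r\to\bullet^mX\tag{1}$$
*with $0\le a_i\le m$, and with $\operatorname{rk}(C_i)<\operatorname{rk}(C)$ whenever $a_i=0$.*

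*Any list of types of total size $n$ is contained in a set $S$ of at most $n$ types that is closed under $C\mapsto C_i$. For $C\in S$ we have $r,m\le n$. The table of these decompositions is computable in polynomial time.*

**Proof.** Walk down the right spine of $C$. Count and skip each $\bullet$, and unfold each $\mu$. At an arrow, record its left side $C_i$ and the current count $a_i$. The rightmost variable $X$ of $C$ is free, so the walk ends at $X$. No type met is a $\top$-variant, so the rank decreases until the first $\bullet$. Distributing the bullets over the arrows gives (1).

For each occurrence of a subexpression in the list, replace its externally bound variables by the recursive types that bind them. Let $S$ consist of the resulting types, represented by pointers to the occurrences. It is closed under the steps of the walk and under left sides of arrows. The walk is deterministic, so it either ends within $n$ steps or cycles. It cycles exactly for $\top$-variants. ∎

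**Definition 2.3.** If $A\simeq A_1\to\cdots\to A_r\to\bullet^mX$, we call the $A_i$ the *arguments* of $A$, $X$ its *head*, and $d(A)=m$ its *delay*. If $A\simeq\top$, put $d(A)=\infty$.

By Proposition 2.1(2), these data are unique, the arguments up to $\simeq$. The type $\bullet^kA$ has arguments $\bullet^kA_i$ and delay $m+k$. Heredity gives
$$u\in\mathcal I(A)_p\iff uv_1\cdots v_r\in\mathcal I(\bullet^mX)_q\ \text{ whenever }p\rhd^*q\text{ and all }v_i\in\mathcal I(A_i)_q.\tag{2}$$
Over $(\mathbb N,>)$, we have $\mathcal I(\bullet^kA)_p=\mathcal I(A)_{p-k}$ for $k\le p$, and $\mathcal I(A)_p=\mathcal V$ if $d(A)>p$.

## 3. Valid judgments

This section describes validity without reference to models. Undeclared variables are regarded as having type $\top$.

**Definition 3.1 (Expansion tree).** A judgment $\Gamma\vdash M:A$ is *trivial* if $A\simeq\top$. Otherwise let $A\simeq A_1\to\cdots\to A_r\to\bullet^mX$, take fresh variables $x_1,\dots,x_r$, and put $\Gamma'=\Gamma,x_1:A_1,\dots,x_r:A_r$. The judgment *passes* if
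$$Mx_1\cdots x_r\to_\beta^*yN_1\cdots N_s,\qquad\Gamma'(y)\simeq B_1\to\cdots\to B_s\to\bullet^lX,\qquad l\le m .$$
Its *successors* are then
$$\Gamma'\vdash N_j:\bullet^{m-l}B_j\qquad(1\le j\le s).$$
A nontrivial judgment that does not pass *fails*. Taking successors repeatedly gives the *expansion tree*.

By the Church–Rosser theorem, the tree is determined up to renaming, $=_\beta$ and $\simeq$. It depends only on the β-class of $M$, and declarations of variables not free in $M$ play no role.

**Definition 3.2.** For $p\in\mathbb N$, the *$p$-good* judgments are defined inductively. A judgment $\Gamma\vdash M:A$ is $p$-good if $d(A)>p$, or if it passes and all its successors are $p$-good. It is *good* if it is $p$-good for every $p$.

A $p$-good judgment is $q$-good for all $q\le p$. Hence successors of good judgments are good. By König's lemma, a judgment is good exactly when no node of its expansion tree fails and the delays are unbounded along every infinite branch.

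**Lemma 3.3.** *Let $\Gamma\vdash M:A$ be $p$-good, and let $\tilde\Gamma(x)=\bullet^{k_x}\Gamma(x)$ with $0\le k_x\le k$. Then $\tilde\Gamma\vdash M:\bullet^kA$ is $p$-good.*

**Proof.** By induction on $p$-goodness. The case $d(A)>p$ is immediate. Otherwise, the fresh variables are delayed by $k$, and the new judgment passes because $l+k_y\le m+k$. Its successors have the types $\bullet^k\bullet^{m-l}B_j$, so the induction hypothesis applies. ∎

**Lemma 3.4.** *Suppose that $\Gamma\vdash M:A$ holds at $p$ in the term algebra over $(\mathbb N,>)$ for every hereditary $\eta$. Then it is $p$-good.*

**Proof.** Extend $\Gamma$ to an assignment $\Theta$ of types to all variables. Assign $\top$ to the undeclared free variables of $M$, and assign every type to infinitely many variables. Write $N:B$ for the judgment whose context is the restriction of $\Theta$ to the free variables of $N$. Put
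$$\eta(X)_q=\{[N]\mid N:\bullet^{p-q}X\text{ is }p\text{-good}\}\qquad(q\le p),$$
and $\eta(X)_q=\emptyset$ for $q>p$. This is hereditary by Lemma 3.3. We claim, for every type $B$:

(i) if $[N]\in\mathcal I(B)_p$, then $N:B$ is $p$-good;

(ii) if $\Theta(y)\simeq B$, then $[y]\in\mathcal I(B)_p$.

We prove both for $B=\bullet^kC$, by lexicographic induction on $(\max(p+1-k,0),\operatorname{rk}(C))$. They are immediate if $d(B)>p$. Otherwise $k\le p$. Let $B$ have arguments $B_i=\bullet^{k+a_i}C_i$, head $X$ and delay $m\le p$. By Lemma 2.2, the induction hypothesis covers $\bullet^jB_i$ for every $j\ge0$.

For (i), choose fresh $x_i$ with $\Theta(x_i)=B_i$. By (ii) for the $B_i$, we have $[Nx_1\cdots x_r]\in\eta(X)_{p-m}$. Thus $Nx_1\cdots x_r:\bullet^mX$ passes with $p$-good successors. The judgment $N:B$ passes with the same successors.

For (ii), use (2). Let $q\le p$ and $[N_i]\in\mathcal I(B_i)_q=\mathcal I(\bullet^{p-q}B_i)_p$. There is nothing to prove if $q<m$. Otherwise $yN_1\cdots N_r:\bullet^{p-q+m}X$ passes, and its successors $N_i:\bullet^{p-q}B_i$ are $p$-good by (i). Hence
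$$[yN_1\cdots N_r]\in\eta(X)_{q-m}=\mathcal I(\bullet^mX)_q .$$

This proves the claim. By (ii), the environment $x\mapsto[x]$ satisfies $\Gamma$ at $p$. So $[M]\in\mathcal I(A)_p$, and (i) finishes the proof. ∎

**Lemma 3.5.** *Every good judgment is valid.*

**Proof.** Fix a model. We may assume that $\rhd$ is transitive. We show by well-founded induction on $w$ that all good judgments hold at $w$.

Call $q$ a *predecessor* of $r$ if $r\rhd q$, and $r\rhd s$ implies $q\rhd^*s$. Take a chain $w=w_0\rhd\cdots\rhd w_h$ in which $w_{i+1}$ is a predecessor of $w_i$ and $w_h$ has no predecessor. Put $U=\{q\mid w_h\rhd q\}$.

By local linearity, each $q\in U$ is a predecessor of some $r$ with $w_h\rhd^*r$. Since $r\ne w_h$, we have $r\in U$. Thus every element of $U$ is the end of arbitrarily long chains within $U$.

By induction on $i\le h$, a chain of length $i$ from $w$ ends at a world $q$ with $w_i\rhd^*q$. So every chain from $w$ of length greater than $h$ ends in $U$. These two facts give:

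$(*)$ If $m>h$ and $u\in\mathcal I(\bullet^mX)_q$ whenever $w\rhd q$, then $u\in\mathcal I(\bullet^mX)_w$.

Now let $\Gamma\vdash M:A$ be good, and use an inner induction on its $h$-goodness. Trivial judgments hold, so adopt the notation of Definition 3.1. Let $\rho$ satisfy $\Gamma$ at $w$, and put $u=[\![M]\!]_\rho$. By heredity and the outer hypothesis, $u\in\mathcal I(A)_q$ whenever $w\rhd q$. By (2), it remains to show that $uv_1\cdots v_r\in\mathcal I(\bullet^mX)_w$ for $v_i\in\mathcal I(A_i)_w$.

*Case: $m>h$.* By heredity, $uv_1\cdots v_r\in\mathcal I(\bullet^mX)_q$ whenever $w\rhd q$. Apply $(*)$.

*Case: $m\le h$.* The judgment passes. Let $\rho'=\rho[\vec v/\vec x]$. The inner hypothesis gives $[\![N_j]\!]_{\rho'}\in\mathcal I(\bullet^{m-l}B_j)_w$. Moreover,
$$\Gamma'(y)\preceq\bullet^{m-l}\Gamma'(y)\simeq\bullet^{m-l}B_1\to\cdots\to\bullet^{m-l}B_s\to\bullet^mX.\tag{3}$$
Hence $uv_1\cdots v_r=[\![yN_1\cdots N_s]\!]_{\rho'}\in\mathcal I(\bullet^mX)_w$. ∎

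The last two lemmas prove the following.

**Theorem 3.6.** *For a judgment, the following are equivalent.*

(a) *It is valid.*

(b) *It holds at every world of $(\mathbb N,>)$ in the term algebra, for every hereditary $\eta$.*

(c) *It is good.*

## 4. Subtyping and equality of types

We next show that the Amber rule derives every semantic inclusion. The difficulty is that two recursive types may place their bullets differently. We overcome it by passing through an intermediate type.

Call a finite system of type equations $Z_v=E_v$ *guarded* if the relation "$Z_w$ occurs in $E_v$ outside every $\bullet$" has no cycle. Solutions are types not containing the unknowns that satisfy the equations up to $\simeq$. Write $\preceq^+$ for $\preceq$ and $\preceq^-$ for its converse.

**Lemma 4.1.**

1. *A guarded system has a solution $(\hat Z_v)$, unique up to $\simeq$.*
2. *Let $L_v=E_v$ and $R_v=F_v$ be guarded systems, neither mentioning the unknowns of the other. Let $\varepsilon_v$ be signs, and put $\gamma=\{L_v\preceq^{\varepsilon_v}R_v\}_v$. If $\gamma\vdash E_v\preceq^{\varepsilon_v}F_v$ for all $v$, then $\hat L_v\preceq^{\varepsilon_v}\hat R_v$ for all $v$.*

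**Proof.** By induction on the number of equations. Choose an index $w$. By guardedness, $E_w$ is proper in $Z_w$. Substituting $\mu Z_w.E_w$ for $Z_w$ in the other equations leaves a guarded system. By the two equality rules for $\mu$, the equation at $w$ is equivalent to $Z_w=\mu Z_w.E_w$. This proves (1).

For (2), let $\gamma'$ be $\gamma$ without the assumption at $w$. The Amber rule gives
$$\gamma'\vdash\mu L_w.E_w\preceq^{\varepsilon_w}\mu R_w.F_w .$$
By Proposition 2.1(5), the two reduced systems satisfy the hypothesis with $\gamma'$. So their solutions are related as required. Substituting these solutions into the displayed judgment gives the claim at $w$. ∎

**Theorem 4.2.** *$A\preceq B$ if and only if $\mathcal I(A)_p\subseteq\mathcal I(B)_p$ at every world of every model. Likewise, $A\simeq B$ if and only if their interpretations always coincide.*

**Proof.** Soundness is Proposition 2.1(4). For the converse, write $A\trianglelefteq B$ for semantic inclusion, that is, for validity of $x:A\vdash x:B$. Suppose that $A\trianglelefteq B\not\simeq\top$. By Theorem 3.6, $A\not\simeq\top$, the two types have the same head and number of arguments, and
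$$d(A)\le d(B),\qquad B_i\trianglelefteq\bullet^{d(B)-d(A)}A_i.\tag{4}$$
In particular, $A\trianglelefteq B$ always implies $d(A)\le d(B)$. This settles the cases where either type equals $\top$, so assume that neither does.

*A finite graph.* Take $S$ for $A,B$ from Lemma 2.2. A *vertex* is a triple $v=(C,D,\varepsilon)$ with $C,D\in S$, neither equal to $\top$, such that $\bullet^aC\trianglelefteq^\varepsilon\bullet^bD$ for some $a,b$. Let $X$ be the common head, and let $\bullet^{a_i}C_i$ and $\bullet^{b_i}D_i$ be the arguments given by (1). In $\mathbb Z\cup\{\infty\}$, put
$$\alpha_i=a_i+d(C_i)-d(C),\qquad\beta_i=b_i+d(D_i)-d(D),\qquad\delta_i=\max(\alpha_i,\beta_i).$$
Comparing delays in (4) shows that $\delta_i=\alpha_i$ if $\varepsilon=+$, and $\delta_i=\beta_i$ if $\varepsilon=-$. If $\delta_i<\infty$, then $vi=(C_i,D_i,-\varepsilon)$ is a vertex by (4), and we draw an edge from $v$ to $vi$. By the rank condition of Lemma 2.2, the sums of the $a_i$ and of the $b_i$ along any cycle are positive.

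*The intermediate type.* Consider the system
$$U_v=Q_1\to\cdots\to Q_r\to\bullet^{d(C)}X,\qquad
Q_i=\begin{cases}\bullet^{a_i+\delta_i-\alpha_i}U_{vi}&(\delta_i<\infty),\\ \top&(\delta_i=\infty).\end{cases}$$
Define a system for unknowns $W_v$ in the same way, using $d(D),b_i,\beta_i$. Both systems are guarded. We claim that
$$C\preceq^\varepsilon\hat U_v,\qquad\hat W_v\preceq^\varepsilon D.\tag{5}$$
The first components $C$ of the vertices solve the guarded system
$$L_v=P_1\to\cdots\to P_r\to\bullet^{d(C)}X,$$
where $P_i=\bullet^{a_i}L_{vi}$ if $\delta_i<\infty$, and $P_i=\bullet^{a_i}C_i$ otherwise. Assume $L_v\preceq^\varepsilon U_v$ at all vertices.

- If $\varepsilon=+$, then $Q_i\preceq P_i$. Indeed $\delta_i=\alpha_i$, so either both types equal $\top$ or we use $U_{vi}\preceq L_{vi}$.
- If $\varepsilon=-$, then $P_i\preceq Q_i$. Either $Q_i=\top$, or we use $L_{vi}\preceq U_{vi}$ and add bullets.

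Lemma 4.1(2) gives the first half of (5). The second half is symmetric.

*Identifying its two presentations.* Put $e(v)=\max(d(C),d(D))$. On an edge, put $c_i=e(v)+\delta_i-e(vi)$. We have $d(C_i)\le d(C)+\alpha_i$ and $d(D_i)\le d(D)+\beta_i$, so $c_i\ge0$. Along a cycle,
$$\textstyle\sum c_i=\sum\delta_i\ge\sum\alpha_i=\sum a_i>0 .$$
Hence the following system is guarded:
$$Z_v=G_1\to\cdots\to G_r\to\bullet^{e(v)}X,\qquad G_i=\begin{cases}\bullet^{c_i}Z_{vi}&(\delta_i<\infty),\\ \top&(\delta_i=\infty).\end{cases}$$
It is solved by $\bullet^{e(v)-d(C)}\hat U_v$, because
$$e(v)-d(C)+a_i+\delta_i-\alpha_i=c_i+e(vi)-d(C_i).$$
Symmetrically, it is solved by $\bullet^{e(v)-d(D)}\hat W_v$. These solutions are equal by Lemma 4.1(1). At $v=(A,B,+)$ we have $e(v)=d(B)$, and therefore
$$A\preceq\hat U_v\preceq\bullet^{d(B)-d(A)}\hat U_v\simeq\hat W_v\preceq B .$$

*Equality.* Suppose also that $B\trianglelefteq A$, so $d(A)=d(B)$. Keep only those vertices that remain vertices when their sign is reversed. This set is closed under edges, and $\alpha_i=\beta_i$ on it. The components $C$ then solve the system for $U$, and the components $D$ solve the system for $W$. Thus $A\simeq\hat U_v\simeq\hat W_v\simeq B$. ∎

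## 5. Completeness of λA

The expansion tree uses η-expansion, which is not an equation of our models. Theorem 4.2 lets us absorb it into subsumption.

**Lemma 5.1.** *Let $\Gamma\vdash M:A$ be valid and nontrivial. In the notation of Definition 3.1,*
$$M\to_\beta^*\lambda x_1\dots x_t.\,yN_1\cdots N_u$$
*for some $t\le r$, where $\Gamma'\vdash N_j:G_j$ $(j\le u)$ are the first $u$ successors.*

*Suppose further that $\Gamma',\Delta\vdash P_j:G_j$ is derivable for each $j\le u$, and that $x_{t+1},\dots,x_r$ are not free in the $P_j$. Then $\Gamma,\Delta\vdash\lambda x_1\dots x_t.\,yP_1\cdots P_u:A$ is derivable.*

**Proof.** The judgment passes by Theorem 3.6. Since $Mx_1\cdots x_r$ has a head normal form, so does $M$. That form has at most $r$ initial abstractions, as otherwise the head normal form of $Mx_1\cdots x_r$ would be an abstraction.

The remaining successors are therefore $\Gamma'\vdash x_{t+i}:G_{u+i}$. They are good, so $A_{t+i}\preceq G_{u+i}$ by Theorems 3.6 and 4.2. With (3), we obtain
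$$\Gamma'(y)\preceq G_1\to\cdots\to G_u\to A_{t+1}\to\cdots\to A_r\to\bullet^mX .$$
Apply $y$ to the $P_j$, delete the declarations of $x_{t+1},\dots,x_r$, and abstract $x_1,\dots,x_t$. ∎

**Theorem 5.2 (Completeness).**

1. *A valid judgment with a β-normal subject is derivable.*
2. *If $\Gamma\vdash M:A$ is valid and has a finite expansion tree, then $\Gamma\vdash M':A$ is derivable for some reduct $M'$ of $M$.*
3. *The characterization of validity in Theorem A(1) holds.*

**Proof.** Trivial judgments are derivable. Items 1 and 2 follow from Lemma 5.1, by induction on the normal form and on the height of the tree, respectively.

For the "if" part of Item 3, work over $(\mathbb N,>)$ at a world $p$, and choose $n>p$. Each $\mathcal I(\bullet^nB_i)_p$ is all of $\mathcal V$. By soundness for $P$, the judgment $\Gamma\vdash M:A$ holds at $p$. Now apply Theorem 3.6.

For the converse, we use induction on the $n$-goodness of a valid judgment. We construct a context $\Delta$ of fresh variables, a substitution $\theta$ of closed terms for them, and a term $Q$, such that

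- $\Gamma,\bullet^n\Delta\vdash Q:A$ is derivable;
- $Q\theta=_\beta M$;
- every free variable of $Q$ is free in $M$ or declared in $\Delta$.

Abstracting the variables of $\Delta$ then gives $P$.

*Case: $A\simeq\top$.* Take $Q=M$.

*Case: $n<d(A)=m<\infty$.* Let $A$ have $r$ arguments and head $X$, and let $y_1,\dots,y_k$ be the free variables of $M$. Let $\Delta$ declare
$$z:\top\to\cdots\to\top\to\bullet^{m-n}X,$$
with $k+r$ copies of $\top$. Take $Q=zy_1\cdots y_k$ and $\theta(z)=\lambda y_1\dots y_k.M$. The typing follows from $\bullet\top\simeq\top$ and $A_i\preceq\top$.

*Case: $d(A)\le n$.* Apply the induction hypothesis to the first $u$ successors in Lemma 5.1, using disjoint fresh contexts. Weaken to the union of these contexts and apply that lemma. ∎

## 6. Convergence of inhabitants and realizers

We now consider all realizers of one specification at once. Fix $\Gamma\vdash A$ of size $n$, and take $S$ for its types from Lemma 2.2.

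### 6.1. Certificates

Every type in an expansion tree over this specification can be presented as $\bullet^kC$ with $C\in S$. Of the context, we need only record how early each member of $S$ is available.

**Definition 6.1 (Positions).** A *position* is a triple $(\sigma,C,k)$, where $\sigma:S\to\mathbb Z\cup\{\pm\infty\}$, the *goal* $C$ lies in $S$, and the *clock* $k$ lies in $\mathbb Z$. It is *terminal* if $C\simeq\top$.

Otherwise, decompose $C$ as in (1), and put
$$\sigma'(D)=\min\bigl(\{\sigma(D)\}\cup\{k+a_i\mid C_i=D\}\bigr).$$
A *move* is a type $D\in S$ whose decomposition $\bullet^{b_1}D_1\to\cdots\to\bullet^{b_s}D_s\to\bullet^lX$ has the same head as $C$ and satisfies
$$\sigma'(D)+l\le k+m.\tag{6}$$
Its *results* are the positions $(\sigma',D_j,k+m-l+b_j)$ for $1\le j\le s$.

The *initial position* is $\pi_0=(\sigma_0,A,0)$, where $\sigma_0$ is $0$ on the types in $\Gamma$ and $+\infty$ elsewhere. The value $-\infty$ is needed only in Section 7.

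A node of an expansion tree with type $\bullet^kC$ has the position $(\sigma,C,k)$, where $\sigma(D)$ is the least $j$ for which some variable is declared with $\bullet^jD$. If the node passes with a head variable of type $\bullet^jD$, then $D$ is a move. Its results are the positions of the successors.

**Definition 6.2 (Certificates).** A *path* is a sequence of positions, each a result of a move at the preceding one. A position on it is a *repeat* if an earlier position has the same goal and a strictly smaller clock.

A *certificate* for a position is a finite tree of positions with that root. Each node is of one of three kinds:

- an *expanded node*, labelled with a move and having its results, possibly none, as children;
- a *terminal leaf*, whose position is terminal;
- a *loop leaf*, which is a repeat on its branch.

A certificate is *eager* if no expanded node is a repeat. A position is *winning* if it has a certificate. A path is *safe* if every move used on it has only winning results. A position is *bad* if a safe path leads from it to a terminal position.

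**Lemma 6.3.** *Take a certificate, or the tree of positions of a valid judgment. Make the first repeat on each branch a loop leaf. The result is an eager certificate. If the original tree is infinite or has a loop leaf, the result has a loop leaf.*

**Proof.** By Theorem 3.6, the tree of a valid judgment has no failing node, and its clocks are unbounded on every infinite branch. Since $S$ is finite, each such branch contains a repeat. The result is therefore finite by König's lemma. The other assertions follow from the construction. ∎

In particular, every position in the tree of a valid judgment is winning.

### 6.2. Programs from certificates

**Lemma 6.4.** *A certificate for $\pi_0$ yields an inhabitant $P$ of $\Gamma\vdash A$ with the following properties.*

1. *If the certificate has a terminal leaf, $P$ is not maximal.*
2. *If it has a loop leaf, $P$ has an infinite Böhm tree, and the set of realizers of $\Gamma\vdash A$ is $\Pi^0_2$-complete.*

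**Proof.** Starting at the root, assign a context $\Gamma_v$ and a type $A_v$ to each node $v$, as in Definition 3.1. At a node expanded by $D$, let $\vec x$ be the fresh variables, and choose a variable $y_v$ of type $\bullet^{\sigma'(D)}D$. For each loop leaf, choose an ancestor witnessing the repeat. Define
$$P_v=\begin{cases}
\Omega&\text{at a terminal leaf},\\
f_u&\text{at a loop leaf with chosen ancestor }u,\\
\mathbf YF_v,\ \text{ where }F_v=\lambda f_v.\lambda\vec x.\,y_vP_{v1}\cdots P_{vs},&\text{at an expanded node.}
\end{cases}$$
By induction from the leaves, $P_v:A_v$ is derivable from $\Gamma_v$ and the declarations $f_u:\bullet A_u$ for the proper ancestors $u$ of $v$. At a loop leaf, use $\bullet A_u\preceq\bullet^cA_u=A_v$, where $c\ge1$. At an expanded node, use (3) and the type of $\mathbf Y$. Let $P$ be the term at the root.

Let $v$ be expanded, and let $\theta$ substitute terms for the variables $f_u$ of its proper ancestors. Up to renaming of bound variables,
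$$P_v\theta=_\beta\lambda\vec x.\,y_v(P_{v1}\theta')\cdots(P_{vs}\theta'),\qquad\theta'=\theta[P_v\theta/f_v].\tag{7}$$
Thus the Böhm tree and the expansion tree of $P$ both follow the certificate, with a term $P_v\theta_v$ at each node $v$. At a terminal leaf this term is $\Omega$. This proves Item 1.

For Item 2, take a loop leaf of type $\bullet^cA_u$ with chosen ancestor $u$, and put $F=F_u\theta_u$. Following (7) from $u$ to this leaf gives two facts about an arbitrary term $R$.

(a) The Böhm tree of $R$ is a proper subtree of that of $FR$.

(b) For $j\ge0$ and $\tilde\Gamma\supseteq\Gamma_u$, the expansion tree of $\tilde\Gamma\vdash FR:\bullet^jA_u$ contains a node $\tilde\Gamma'\vdash R:\bullet^{j+c}A_u$ with $\tilde\Gamma'\supseteq\tilde\Gamma$.

In (b), the goals and the newly declared variables are delayed by $j$, while the old variables are not. So every node on the way still passes. Since $\mathbf YF=_\beta F(\mathbf YF)$, fact (a) shows that $P$ has an infinite Böhm tree.

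The set of realizers is $\Pi^0_2$, because $p$-goodness is recursively enumerable uniformly in $p$. For hardness, we reduce from totality of the $e$-th partial recursive function $\varphi_e$.

By λ-definability [2, Section 8.4], we can compute closed terms $T_e$ such that $T_e\ulcorner i\urcorner=_\beta\lambda x.x$ if $\varphi_e(i)$ is defined, and $T_e\ulcorner i\urcorner$ is unsolvable otherwise. Using a fixed point, compute a closed term $H_e$ with
$$H_e\ulcorner i\urcorner g=_\beta T_e\ulcorner i\urcorner\bigl(g\,(H_e\ulcorner i+1\urcorner g)\bigr).$$
Obtain $M_e$ from $P$ by replacing the occurrence of $\mathbf Y$ at $u$ with $H_e\ulcorner0\urcorner$.

*Case: $\varphi_e$ is total.* Work over $(\mathbb N,>)$. By induction on $q$, if $g\in\mathcal I(\bullet A_u\to A_u)_q$, then $H_e\ulcorner i\urcorner g\in\mathcal I(A_u)_q$ for all $i$. Hence $H_e\ulcorner0\urcorner$ realizes $(\bullet A_u\to A_u)\to A_u$. Apply soundness to the derivation for $P$, with a variable of this type in place of that occurrence of $\mathbf Y$. It follows that $M_e$ is a realizer.

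*Case: $i$ is least with $\varphi_e(i)$ undefined.* Equation (7) still holds at the other expanded nodes, so (b) holds for the corresponding term $F$ of $M_e$. Applying it $i$ times leads to a nontrivial judgment with the unsolvable subject $H_e\ulcorner i\urcorner F$. That judgment fails, so $M_e$ is not a realizer. ∎

### 6.3. The exact criteria

**Theorem 6.5.** *Let $\pi_0$ be the initial position of a specification.*

1. *The following are equivalent: there is an inhabitant; there is a realizer; $\pi_0$ is winning.*
2. *The following are equivalent: every inhabitant is maximal; every realizer is maximal; $\pi_0$ is not bad; no certificate for $\pi_0$ has a terminal leaf.*
3. *The following are equivalent: every inhabitant is normalizable; every realizer is normalizable; no certificate for $\pi_0$ has a terminal leaf or a loop leaf.*
4. *If no certificate for $\pi_0$ has a loop leaf, every realizer reduces to an inhabitant. Otherwise the set of realizers is $\Pi^0_2$-complete.*

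**Proof.** Inhabitants are realizers by soundness. Item 1 then follows from Lemmas 6.3 and 6.4.

Suppose that the expansion tree of a realizer has no trivial node. By Lemma 5.1, its Böhm tree contains no $\bot$ and embeds in the expansion tree. If the expansion tree is also finite, the realizer is normalizable.

For Item 2, we prove a cycle of implications between the negations. The tree of a non-maximal realizer has a trivial node. The path to that node is safe by Lemma 6.3, so $\pi_0$ is bad. If $\pi_0$ is bad, attach certificates to the results beside the safe path. This gives a certificate with a terminal leaf. By Lemma 6.4, such a certificate gives a non-maximal inhabitant, which is also a realizer.

For Item 3, the tree of a non-normalizable realizer has a trivial node or is infinite. By Item 2 or Lemma 6.3, there is a certificate with a terminal leaf or a loop leaf. By Lemma 6.4, either kind gives a non-normalizable inhabitant.

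For Item 4, suppose that no certificate has a loop leaf. Every realizer then has a finite expansion tree by Lemma 6.3, and Theorem 5.2(2) applies. The other case is Lemma 6.4(2). ∎

The two alternatives in Item 4 exclude each other, since the terms that reduce to inhabitants form a recursively enumerable set of realizers.

We also obtain a simple sufficient condition that contains Nakano's condition for normalization. Call $A$ *demanded* and the types in $\Gamma$ *supplied*. Recursively, arguments of demanded types are supplied, and arguments of supplied types are demanded.

**Corollary 6.6.** *Suppose that $A\not\simeq\top$, and that $d(B_j)\le d(B)$ for every argument $B_j$ of every supplied type $B$. Then every realizer of $\Gamma\vdash A$ is normalizable.*

**Proof.** Delays never increase along a branch of the expansion tree. So the tree of a realizer has no trivial node, and it is finite by Theorem 3.6. ∎

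## 7. Deciding convergence

We use the theorems of Chandra, Kozen and Stockmeyer [5] that alternating polynomial time equals PSPACE and alternating polynomial space equals EXPTIME.

Put $R=n^2+n$. At a position on a path, let $\tau(D)$ be the least clock of an earlier position with goal $D$, or $+\infty$ if there is none. Thus $(\sigma,C,k)$ is a repeat exactly when $\tau(C)<k$.

**Lemma 7.1.** *Suppose that no position on a path, except possibly the last, is a repeat. Then no clock on it exceeds an earlier clock by more than $n^2$.*

**Proof.** One step raises the clock by $m-l+b_j\le n$. Starting from the earlier position, consider the positions whose clock sets a new maximum. Unless it is a repeat, such a position has a goal not seen since the start. So there are at most $n-1$ of them besides the last position. ∎

### 7.1. Inhabitation, normalization and completeness

**Theorem 7.2.** *Each of the following properties of a specification is PSPACE-complete: it has an inhabitant; all its inhabitants are normalizable; all its realizers reduce to inhabitants.*

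**Proof.** By Theorem 6.5, we must decide whether $\pi_0$ has a certificate, a certificate with a terminal or loop leaf, or a certificate with a loop leaf. By Lemma 6.3, eager certificates suffice in each case. Take a smallest one, and mark a leaf of the required kind if one is required.

By (6) and Lemma 7.1, all its clocks and finite entries lie in $\{0,\dots,R\}$. Give a node the state $(\sigma,\tau,C,k)$, together with a bit saying whether its subtree contains the marked leaf. The functions $\sigma$ and $\tau$ never increase along a branch. So a branch has only polynomially many different states.

No state occurs twice on a branch, since we could then replace the upper subtree by the lower one. The depth is therefore polynomial. An alternating machine finds the certificate in polynomial time, choosing moves and marks existentially and results universally.

For hardness, let $B$ be a simple type. Certificates for $\vdash B$ have constant clock and no terminal or loop leaves. They describe the long normal inhabitants of $B$ in the simply typed calculus, whose existence is PSPACE-hard [16].

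For the other two properties, take a fresh $X$ and consider
$$x:X,\quad y:B\to\bullet X\to X\ \vdash\ X .$$
If $B$ is inhabited, using $y$ twice gives a certificate with a loop leaf. Otherwise no certificate can use $y$, and the only certificate uses $x$. Since PSPACE is closed under complement, hardness follows. ∎

### 7.2. Maximality

Eager certificates do not suffice for maximality. As in the introductory example, a terminal position may be reachable only after going around a loop many times.

Write $(\sigma,C,k)\sqsubseteq(\tilde\sigma,C,\tilde k)$ if $\tilde\sigma-\tilde k\le\sigma-k$ pointwise. Every move at the first position is then a move at the second. The corresponding results are again related, and their clocks differ by $\tilde k-k$. Hence certificates and safe paths transfer upwards along $\sqsubseteq$.

To *erase* an entry of $\sigma$ or $\tau$ means to replace it by $+\infty$.

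**Lemma 7.3.** *Erasing entries of $\sigma$ greater than $k+R$ does not affect whether $(\sigma,C,k)$ is winning. Whether a position is winning is decidable in exponential time.*

**Proof.** A winning position has an eager certificate. By Lemma 7.1, each test (6) in it compares an entry with a number at most $k+R$. Larger entries are therefore not needed.

For the algorithm, an alternating machine stores $C$, $\sigma-k$ and $\tau-k$. It accepts at terminal positions and when $\tau(C)<k$. Otherwise it chooses a move existentially and a result universally, and then erases stored entries greater than $R$. It rejects if a finite stored entry falls below $b-n^2$, where $b$ is the minimum of $0$ and the initial finite entries of $\sigma-k$. This uses polynomial space.

Erasing only removes options, so a finite accepting computation tree gives a certificate. Conversely, let the machine follow an eager certificate. Lemma 7.1 shows that it respects the lower bound, and that no erased entry is needed later for a move or a repeat. ∎

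For $\pi=(\sigma,C,k)$, put $\pi^*=(\sigma^*,C,0)$, where $\sigma^*(D)=-\infty$ if $\sigma(D)<+\infty$, and $\sigma^*(D)=+\infty$ otherwise.

**Lemma 7.4.** *If $\pi$ is a repeat on a safe path, then $\pi$ is bad if and only if $\pi^*$ is bad.*

**Proof.** One direction follows from $\pi\sqsubseteq\pi^*$.

Suppose that $\pi^*$ is bad. This is witnessed by a finite path and finitely many certificates, and hence by finitely many tests (6). So $\pi^*$ remains bad when its entries $-\infty$ are replaced by $-N$ for a sufficiently large integer $N$. Call this position $\pi_N$.

Let $\pi=(\sigma,C,k)$ repeat $\pi'=(\sigma_1,C,k-c)$, where $c>0$. Since $\sigma\le\sigma_1$, we have $\pi'\sqsubseteq\pi$. The safe path from $\pi'$ to $\pi$ can therefore be replayed from $\pi$ any number of times. After $t$ replays it reaches $(\tilde\sigma,C,k+tc)$ with $\tilde\sigma\le\sigma$. For large $t$, this position lies above $\pi_N$ and is bad. So $\pi$ is bad. ∎

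**Proposition 7.5.** *Whether $\pi_0$ is bad is decidable in exponential time.*

**Proof.** A *run* follows a safe path from $\pi_0$, except that at a repeat $\pi$ it may jump to $\pi^*$ and start a new path there. If a run reaches a terminal position, then $\pi_0$ is bad, by Lemma 7.4 and backward induction.

Conversely, suppose that $\pi_0$ is bad. Replay a witnessing path, jumping at every repeat. Since $\pi\sqsubseteq\pi^*$, this gives a run that reaches a terminal position. Lemma 7.1 applies between its consecutive jumps. In particular, all finite entries of $\sigma-k$ and $\tau-k$ are at least $-n^2$.

Search for such a run while storing only

- the goal $C$;
- the set $\{D\mid\sigma(D)<+\infty\}$, which together with $C$ determines the target of a jump;
- the functions $\sigma-k$ and $\tau-k$, erasing entries greater than $2R$ after each step and rejecting finite entries below $-n^2$.

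Moves, safety and repeats are tested on the stored functions. Erasing only removes options, so every successful search describes a run.

The run constructed above also survives erasure. Suppose that an entry is erased at clock $k$, so that it exceeds $k+2R$. Until the next jump, clocks on the run are at most $k+n^2$. The results of its moves have clocks at most $k+R$. So the entry affects neither a move nor a repeat. By Lemma 7.3, it does not affect whether any of these results is winning.

There are exponentially many stored states, and each transition is decidable in exponential time by Lemma 7.3. Reachability in this graph is therefore decidable in exponential time. ∎

**Proposition 7.6.** *Whether $\pi_0$ is bad is EXPTIME-hard, even for specifications whose only recursive type is one occurrence of $\top$.*

**Proof.** Take an alternating machine that uses tape cells $1,\dots,N$, where $N$ is polynomial in the input length.

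For each state $q$, head position $i$ and scanned symbol $a$, present its behaviour as a set of lists of *instructions*. An instruction $\iota=(i,b,q',i')$ writes $b$ in cell $i$, enters state $q'$, and moves the head to $i'$. Existential states use singleton lists, universal states use one list, accepting states use the empty list, and rejecting states use no list.

No configuration is accepted in $0$ steps. A configuration is accepted within $t+1$ steps if, for some list, all the resulting configurations are accepted within $t$ steps.

Use distinct type variables $Z$, $T_{j,c}$, $Q_{q,i}$ and $K_{\iota,j}$, where $1\le j\le N$. Let $K_{\iota,N+1}$ denote $Q_{q',i'}$. The goal is $Z$, and the context declares variables of the following types:
$$\begin{aligned}
&\text{(wait)}&&\bullet Z\to Z,\\
&\text{(start)}&&(T_{1,c_1}\to\cdots\to T_{N,c_N}\to Q_{q_0,1})\to\top\to Z,\\
&\text{(step)}&&\bullet T_{i,a}\to K_{\iota_1,1}\to\cdots\to K_{\iota_s,1}\to\bullet Q_{q,i},\\
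&\text{(copy)}&&\bullet T_{j,c}\to(T_{j,c'}\to K_{\iota,j+1})\to K_{\iota,j}.
\end{aligned}$$
Here $c_1\cdots c_N$ is the initial tape and $q_0$ is the initial state. There is one (step) type for each list $(\iota_1,\dots,\iota_s)$ belonging to $(q,i,a)$. There is one (copy) type for each $\iota=(i,b,q',i')$, $j$ and $c$, where $c'=b$ if $j=i$, and $c'=c$ otherwise.

A certificate can use (wait) any number $t$ of times and then use (start). This is the only way to produce a terminal position. The other result of (start) has clock $t$. Below it, clocks never increase and no goal has head $Z$, so there are no loop leaves. It suffices to show that this result is winning exactly when the input is accepted within $t$ steps.

Say that a position *represents* the configuration $(q,i,a_1\cdots a_N)$ at time $t$ if its goal has head $Q_{q,i}$, its clock is $t$, and
$$\sigma'(T_{j,a_j})=t,\qquad\sigma'(T_{j,c})>t\quad(c\ne a_j)\qquad\text{for every }j.$$
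The first result of (start) represents the initial configuration. We show by induction on $t$ that a representing position is winning exactly when its configuration is accepted within $t$ steps.

For $t=0$ there is no move, because the (step) types have delay $1$.

For $t>0$, the moves are the (step) types with head $Q_{q,i}$. The first result demands $\bullet^tT_{i,a}$, and is winning exactly when $a=a_i$. Each other result demands some $\bullet^{t-1}K_{\iota,1}$. From there one must use (copy) for $j=1,\dots,N$ in turn.

The $j$-th copy demands $\bullet^tT_{j,c}$ before any new variable for cell $j$ has been declared. This forces $c=a_j$. Its second result then declares a variable of type $\bullet^{t-1}T_{j,c'}$. After the last copy, the position represents the successor configuration at time $t-1$, since all older tape entries exceed $t-1$. The induction hypothesis completes the proof. ∎

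Theorem 6.5(2) and the last two propositions give the following.

**Theorem 7.7.** *Deciding whether every inhabitant of a specification is maximal is EXPTIME-complete.*

Theorem A now follows from Theorems 4.2, 5.2, 6.5(4) and 7.2. Theorem B follows from Theorems 6.5, 7.2 and 7.7.

## 8. Concluding remarks

The two special kinds of certificate leaf account for different phenomena. Terminal leaves are the only source of non-maximal programs. Loop leaves are the only obstruction to completeness of λA with β-conversion. A specification therefore forces normalization exactly when it forces maximality and λA with β-conversion is complete for it.

Since P differs from EXPTIME, Theorem 7.7 shows unconditionally that no polynomial-time condition on types characterizes maximality. By Theorem 6.5(4), the quantification over all $n$ in Theorem A(1) cannot be replaced by effective finitary rules.

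All these results concern the pure calculus. They do not cover the extensions with products, quantifiers and arithmetic sketched in [13, Section 9].
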